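\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\oo}{\Omega}
\newcommand{\boo}{\overline\Omega}
\newcommand{\ol}{\overline}
\newcommand{\ud}{\underline}
\newcommand{\one}{\mathbf 1}
\newcommand{\sB}{\mathscr B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\rd}{\mathrm d}

\begin{document}

\begin{center}
{\Large\bf An elementary approximation of the generalized principal\\[2mm]
eigenvalue of cooperative nonlocal dispersal systems}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
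\noindent{\bf Abstract.} A cooperative nonlocal dispersal operator may have no principal eigenvalue. Wang and Zhang showed that its generalized principal eigenvalue is nevertheless the limit of the principal eigenvalues of monotone upper and lower control systems, and is given by the Collatz--Wielandt formulas. We give a short, self-contained proof of this theorem. The eigenfunctions of the control systems are written down as geometrically weighted sums of the iterates of the constant function. No Krein--Rutman or Perron--Frobenius theorem, essential spectrum or compactness of operators is used. We also derive the threshold dynamics of subhomogeneous systems, with a necessary correction in the critical case.
\end{quote}

\section{Introduction}

Whether a dispersing population persists is usually decided by the principal eigenvalue of a linearized problem. When dispersal is modelled by an integral operator, this eigenvalue can fail to exist, and one needs a substitute for it.

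Let $\oo\subset\mathbb R^N$ be a bounded smooth domain (in particular, connected), let $\cS=\{1,\dots,n\}$, and let $d_1,\dots,d_n>0$. The following two conditions are in force throughout.
\begin{itemize}
\item[\bf(J)] Each $J_i$ is continuous and nonnegative on $\mathbb R^{2N}$, with $J_i(x,x)>0$ and $\int_{\mathbb R^N}J_i(x,y)\,\rd y=1$ for all $x$.
\item[\bf(D)] $d^*(x)={\rm diag}(d_1^*(x),\dots,d_n^*(x))$, where each $d_i^*(x)$ is either $d_i$ or $d_i\int_\oo J_i(y,x)\,\rd y$.
\end{itemize}
Write $(\cJ u)_i(x)=d_i\int_\oo J_i(x,y)u_i(y)\,\rd y$. We consider the system
\begin{equation}\label{1.1}
u_t=\cF(u):=\cJ u-d^*(x)u+f(x,u),\quad x\in\boo,\ t>0;\qquad u(\cdot,0)=u_0,
\end{equation}
where the components of $u_0$ are continuous, nonnegative and not identically zero. Its linearization at zero has the form
\begin{equation}\label{1.2}
\sB\phi=\cJ\phi+B(x)\phi .
\end{equation}

Conditions under which such operators have a positive eigenfunction have been obtained from the perturbation theory of positive semigroups \cite{Bu,SZ,BS} and from the generalized Krein--Rutman theorem \cite{Nu,Cov}. Generalized principal eigenvalues and their Collatz--Wielandt characterizations were studied in \cite{BCV,LCW} for scalar equations and in \cite{SWZ} for systems. For scalar equations, Onyido and Shen \cite{OS} related them to the growth rate of solutions.

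Wang and Zhang \cite{WZ} proved Theorem \ref{thA} below by modifying $B(x)$ so that its spectral bound is constant near its maximum. To obtain eigenfunctions for the modified operators, they identify the essential spectrum and combine a non-integrability criterion with the Perron--Frobenius theorem and the classical and generalized Krein--Rutman theorems. They then use the variational formulas of \cite{SWZ}. The later treatment by Lin, Cheng and Wang \cite{LinCW} also rests on the generalized Krein--Rutman theorem. Zhang and Zhao \cite{ZZ} extend the result to nonlinear homogeneous operators, using the same modification of the coefficients and a nonlinear Krein--Rutman theorem.

The aim of this paper is to prove the theorem without this machinery. We first write down a positive function that is almost an eigenfunction of $\sB$, and only then adjust the diagonal of $B$ to make it an exact one.

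We fix some notation. Inequalities between vectors or matrices are entrywise. For vectors, $\xi>\zeta$ means $\xi\ge\zeta$ and $\xi\ne\zeta$, while $\xi\gg\zeta$ means strict inequality in every entry. A matrix is cooperative if its off-diagonal entries are nonnegative. It is irreducible if there is no partition of $\cS$ into nonempty sets $\mathcal I,\mathcal K$ such that all its entries in $\mathcal I\times\mathcal K$ vanish. Let $X=[C(\boo)]^n$ and $X^{++}=\{\phi\in X:\phi\gg0\text{ on }\boo\}$. Let $Y$ be the space of bounded measurable maps $\boo\to\mathbb R^n$, with the supremum norm. Elements of $Y$ are defined at every point, and relations between them hold at every point unless we write ``a.e.'' For $u\in Y$, the numbers $\inf u$ and $\sup u$ are taken over all $x\in\boo$ and $i\in\cS$, and $\|u\|_1=\sum_i\int_\oo|u_i|$. Finally, $\one=(1,\dots,1)$.

An eigenvalue of $\sB$ with an eigenfunction in $X^{++}$ is called principal and is denoted by $\lm_p(\sB)$. Our assumption on $B$ is the following.
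\begin{itemize}
\item[\bf(B)] $B(x)=(b_{ik}(x))$ is continuous and cooperative on $\boo$, and is irreducible at some point $\tilde x\in\boo$.
\end{itemize}

\begin{thmx}[{\cite[Theorem A]{WZ}}]\label{thA}
Suppose that {\bf(B)} holds. There are a number $\lm(\sB)$ and matrix functions $\ud B^\ep\le B\le\ol B^\ep$, $\ep>0$, which satisfy {\bf(B)}, are respectively decreasing and increasing in $\ep$, converge uniformly to $B$ as $\ep\to0^+$, and have the following properties.
\begin{enumerate}
\item[\rm(1)] The operators $\ud\sB^\ep=\cJ+\ud B^\ep$ and $\ol\sB^\ep=\cJ+\ol B^\ep$ have principal eigenvalues.
\item[\rm(2)] $\lm_p(\ud\sB^\ep)\le\lm_p(\ol\sB^\ep)$. The left side is strictly decreasing in $\ep$, the right side is strictly increasing in $\ep$, and both tend to $\lm(\sB)$ as $\ep\to0^+$.
\item[\rm(3)] The Collatz--Wielandt formulas hold:
\begin{equation}\label{1.3}
\lm(\sB)=\inf_{\phi\in X^{++}}\ \sup_{x\in\oo,\,i\in\cS}\frac{(\sB\phi)_i(x)}{\phi_i(x)}
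=\sup_{\phi\in X^{++}}\ \inf_{x\in\oo,\,i\in\cS}\frac{(\sB\phi)_i(x)}{\phi_i(x)}.
\end{equation}
\end{enumerate}
\end{thmx}

The number $\lm(\sB)$ is the generalized principal eigenvalue. To apply it to \eqref{1.1}, we use the hypotheses of \cite{WZ}.
\begin{itemize}
\item[\bf(H1)] $f$ and $D_uf$ are continuous on $\boo\times\mathbb R^n_+$, $f(x,0)=0$, and $D_uf(x,u)$ is cooperative.
\item[\bf(H2)] For some $\tilde x\in\boo$, the matrix $D_uf(\tilde x,u)$ is irreducible for every $u\ge0$.
\item[\bf(H3)] $f(x,\rho u)>\rho f(x,u)$ whenever $x\in\boo$, $u\gg0$ and $0<\rho<1$.
\end{itemize}
If {\bf(H3)} holds with $\gg$ in place of $>$, then $f$ is called strongly subhomogeneous. In this setting $B(x)=D_uf(x,0)-d^*(x)$, and {\bf(B)} holds. An equilibrium is a nonnegative $U\in Y$ with $\cF(U)=0$. It is positive if $U\gg0$ on $\boo$.

\begin{thmx}\label{thB}
Suppose that {\bf(H1)}--{\bf(H3)} hold, and let $u(x,t;u_0)$ solve \eqref{1.1}.
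\begin{enumerate}
\item[\rm(1)] If $\lm(\sB)>0$ and $\cF(\ol U)\le0$ for some $\ol U\in X^{++}$, then there is exactly one positive equilibrium $U$. It is continuous, $U\le\ol U$, and $u(\cdot,t;u_0)\to U$ uniformly as $t\to\infty$.
\item[\rm(2)] If $\lm(\sB)<0$, there is no positive equilibrium, and $u(x,t;u_0)\le Ce^{-\sigma t}\one$ for some $C,\sigma>0$.
\item[\rm(3)] If $\lm(\sB)=0$ and $f$ is strongly subhomogeneous, there is no positive equilibrium. If also $\cF(\ol U)\le0$ for some $\ol U\in X^{++}$, then $u(x,t;u_0)\to0$ for a.e. $x$. This convergence is uniform on $\boo$ for every $u_0$ if and only if
\begin{equation}\label{1.4}
f(x,\xi)\ne d^*(x)\xi\qquad\text{for all }x\in\boo,\ \xi>0.
\end{equation}
Condition \eqref{1.4} is automatic when $D_uf(x,u)$ is irreducible for all $(x,u)$, and in particular when $n=1$.
\end{enumerate}
\end{thmx}

This is \cite[Theorem B]{WZ} with one change: uniform convergence in (3) is asserted there without \eqref{1.4}. In that form the statement is false, as Section \ref{s3.3} shows. (All references to \cite{WZ} are to the arXiv version of February 2025.) For other results on the critical case, under different hypotheses, see \cite{ZZ}.

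Section \ref{s2} contains the whole proof of Theorem \ref{thA}. Section \ref{s3} proves Theorem \ref{thB} and gives the counterexample. Section \ref{s4} discusses the method and its sources.

\section{Proof of Theorem \ref{thA}}\label{s2}

Irreducibility enters only through the following lower bound of Doeblin type.

\begin{lem}\label{l2.1}
Let $M(x)\ge I$ be a bounded measurable matrix function on $\boo$ which is irreducible on a subset of $\oo$ of positive measure. Then there are $m\in\mathbb N$ and $\kappa>0$ such that
\[
(\cJ+M)^mu\ge\kappa\|u\|_1\one\qquad\text{for all }0\le u\in Y.
\]
\end{lem}

\begin{proof}
Choose $\delta>0$ so that $J_i(x,y)>0$ for all $i$ and all $x,y\in\boo$ with $|x-y|<\delta$. As $\boo$ is compact and connected, there is $p$ such that any two of its points are joined by a chain in $\boo$ of $p$ steps, each shorter than $\delta$. The continuous kernels of $\cJ^p$ are therefore positive on $\boo\times\boo$. Hence, for some $\alpha>0$,
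\begin{equation}\label{2.1}
(\cJ^pu)_i\ge\alpha\int_\oo u_i\qquad\text{for all }0\le u\in Y,\ i\in\cS.
\end{equation}
Where $M(x)\ge I$ is irreducible, any index leads to any other in at most $n-1$ steps, so all entries of $M(x)^{n-1}$ are positive. Thus all entries of $\int_\oo M(x)^{n-1}\rd x$ exceed some $\beta>0$, and
\[
(\cJ+M)^{2p+n-1}u\ge\cJ^pM^{n-1}\cJ^pu\ge\alpha^2\beta\|u\|_1\one.\qedhere
\]
\end{proof}

Now assume {\bf(B)}. Fix $c$ with $M:=B+cI\ge I$. By continuity $M$ is irreducible near $\tilde x$, so Lemma \ref{l2.1} applies. Put
\[
\cA=\cJ+M=\sB+c,\qquad v_k=\cA^k\one\in X^{++},\qquad
r=\limsup_{k\to\infty}\,(\inf v_k)^{1/k},\qquad \lm=r-c.
\]
Then $1\le r\le\|\cA\|$. We shall prove the theorem with $\lm(\sB)=\lm$. The first point is that the largest value of $v_k$ has the same growth rate as the smallest.

\begin{lem}\label{l2.2}
For every $\mu>r$, we have $\sup v_k=O(\mu^k)$.
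\end{lem}

\begin{proof}
Lemma \ref{l2.1} gives $\kappa\|v_k\|_1\le\inf v_{k+m}$, so
\begin{equation}\label{2.2}
\limsup_{k\to\infty}\|v_k\|_1^{1/k}\le r.
\end{equation}
Fix $x\in\boo$ and $\theta\in(r/\mu,1)$. Since $M$ is continuous and nonnegative, $M(y)\ge\theta M(x)$ for all $y\in\boo$ near $x$. For these $y$,
\[
v_k(y)\ge M(y)^k\one\ge\theta^kM(x)^k\one .
\]
Integrating in $y$, we find that the entries of $M(x)^k$ are $O(\theta^{-k}\|v_k\|_1)$. By \eqref{2.2}, the Neumann series $\sum_{k\ge0}\mu^{-k-1}M(x)^k$ converges. We may therefore define
\[
w(x)=(\mu I-M(x))^{-1}\one\ge\mu^{-1}\one ,\qquad x\in\boo,
\]
and $w$ is continuous by Cramer's rule.

The kernels are bounded on $\boo\times\boo$, so \eqref{2.2} also gives a constant $C\ge\mu$ with $\cJ v_k\le C\mu^k\one$ for all $k$. Then $v_0\le Cw$, and $v_k\le C\mu^kw$ implies
\[
v_{k+1}=\cJ v_k+Mv_k\le C\mu^k(\one+Mw)=C\mu^{k+1}w.
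\]
The lemma follows by induction.
\end{proof}

Next we construct the approximate eigenfunctions.

\begin{lem}\label{l2.3}
For every $\ep>0$ there is $\phi\in X^{++}$ with $(\lm-\ep)\phi\le\sB\phi\le(\lm+\ep)\phi$.
\end{lem}

\begin{proof}
Let $0<\theta<1$. By the definition of $r$, there is $\ell$ with $(1-\theta)\inf v_\ell\ge(\theta r)^\ell$. Set
\begin{equation}\label{2.3}
\phi=\sum_{k=0}^\infty\theta^{|k-\ell|}\,r^{-k}v_k .
\end{equation}
The series converges in $X$ by Lemma \ref{l2.2}. Its $\ell$-th term alone shows that $(1-\theta)\phi\ge\theta^\ell\one$, that is, $\phi-\theta^\ell\one\ge\theta\phi$. Applying $r^{-1}\cA$ shifts the weights:
\[
r^{-1}\cA\phi=\sum_{k=1}^\infty\theta^{|k-1-\ell|}\,r^{-k}v_k .
\]
Compared with \eqref{2.3}, each weight is multiplied by $\theta$ or $\theta^{-1}$, and the initial term $\theta^\ell\one$ is lost. Hence
\[
\theta^2\phi\le\theta(\phi-\theta^\ell\one)\le r^{-1}\cA\phi\le\theta^{-1}\phi .
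\]
It remains to take $\theta$ close to $1$ and subtract $c\phi$ from $\cA\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
{\it Step 1: The Collatz--Wielandt formulas.} For $\psi\in Y$ and $\mu\in\mathbb R$ we have
\begin{align}
\inf\psi>0,\quad \sB\psi\le\mu\psi\quad&\Longrightarrow\quad\lm\le\mu,\label{2.4}\\
0\le\psi\not\equiv0,\quad \sB\psi\ge\mu\psi\quad&\Longrightarrow\quad\lm\ge\mu.\label{2.5}
\end{align}
Indeed, in the first case iteration gives $(\inf\psi)v_k\le\cA^k\psi\le(\mu+c)^k\psi$, so $r\le\mu+c$. In the second case we may assume $\mu+c>0$. Then $(\mu+c)^k\psi\le\cA^k\psi\le(\sup\psi)v_k$, and $\mu+c\le r$ by Lemma \ref{l2.2}.

By \eqref{2.4} and \eqref{2.5}, the inf--sup in \eqref{1.3} is at least $\lm$ and the sup--inf is at most $\lm$. Lemma \ref{l2.3} gives the opposite inequalities. This proves (3). It also shows that an operator satisfying {\bf(B)} has at most one principal eigenvalue.

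{\it Step 2: The control matrices.} For $j\in\mathbb Z$, let $\phi^j$ be given by Lemma \ref{l2.3} with error $2^j$, and define the continuous matrix function
\[
Q_j(x)={\rm diag}\Big(\lm-\frac{(\sB\phi^j)_i(x)}{\phi^j_i(x)}\Big)_{i\in\cS}.
\]
Then $(\sB+Q_j)\phi^j=\lm\phi^j$ and $-2^jI\le Q_j\le2^jI$. For $2^j\le\ep<2^{j+1}$, put
\[
h(\ep)=\ep+3\cdot2^j,\qquad \ud B^\ep=B+Q_j-h(\ep)I,\qquad \ol B^\ep=B+Q_j+h(\ep)I .
\]
Only the diagonal has changed, so both matrices satisfy {\bf(B)}. Both operators have the eigenfunction $\phi^j$, and
\[
\lm_p(\ud\sB^\ep)=\lm-h(\ep),\qquad\lm_p(\ol\sB^\ep)=\lm+h(\ep).
\]
Since $h$ is strictly increasing and $0<h(\ep)\le4\ep$, this proves (1) and (2).

Finally, $B-\ud B^\ep$ and $\ol B^\ep-B$ equal $\ep I+(3\cdot2^jI\mp Q_j)$. The diagonal entries of the matrix in parentheses lie in $[2^{j+1},2^{j+2}]$, so they do not decrease when $j$ increases. Both differences are therefore increasing in $\ep$ and lie between $0$ and $5\ep I$. The proof is complete.
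\end{proof}

\begin{remark}
The number $\lm(\sB)$ is the spectral bound of $\sB$ on $X$. Indeed, $\|\cA^k\|=\sup v_k$, so $r$ is the spectral radius of $\cA$ by Lemma \ref{l2.2}. It belongs to the spectrum by Lemma \ref{l2.3}.
\end{remark}

\section{Threshold dynamics for cooperative systems}\label{s3}

In this section {\bf(H1)}--{\bf(H3)} hold, and we continue to write $\lm=\lm(\sB)$.

\subsection{Properties of nonnegative solutions}

Dividing the inequality in {\bf(H3)} by $\rho$ and letting $\rho\to0$ gives $f(x,u)\le D_uf(x,0)u$ for $u\gg0$, and hence for $u\ge0$. Thus
\begin{equation}\label{3.1}
\cF(u)\le\sB u\qquad\text{for all }0\le u\in Y.
\end{equation}
If $f$ is strongly subhomogeneous, then moreover
\begin{equation}\label{3.2}
f(x,u)\ll2f(x,u/2)\le D_uf(x,0)u\qquad\text{for }u\gg0.
\end{equation}

On each bounded subset of the positive cone of $Y$, the map $\cF$ is Lipschitz, and it becomes order preserving when a large multiple of the identity is added. The standard facts about cooperative ordinary differential equations in a Banach space therefore apply. Problem \eqref{1.1} has a unique nonnegative solution, which is continuous in $x$ and is global by \eqref{3.1}. The comparison principle holds for nonnegative upper and lower solutions with values in $Y$. A solution starting from $V$ is nondecreasing in $t$ if $\cF(V)\ge0$, and nonincreasing if $\cF(V)\le0$. The pointwise limit of a bounded monotone solution is an equilibrium, by dominated convergence in $u(t+1)-u(t)=\int_t^{t+1}\cF(u(s))\,\rd s$.

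Lemma \ref{l2.1} yields a strong maximum principle.

\begin{lem}\label{l3.1}
Let $V,W\in Y$ satisfy $0\le W\le V$ and $\cF(V)\le\cF(W)$. Then either $V=W$ a.e., or $\inf(V-W)>0$.
\end{lem}

\begin{proof}
Put $Z=V-W$ and $P(x)=\int_0^1D_uf(x,W(x)+sZ(x))\,\rd s-d^*(x)$, so that $\cJ Z+PZ\le0$. The matrix $P$ is bounded, measurable and cooperative. By {\bf(H2)} and compactness, $D_uf(x,u)$ is irreducible for all $x$ near $\tilde x$ and all $u\in[0,\sup V]^n$. Hence $P(x)$ is irreducible near $\tilde x$. Choose $a$ with $P+aI\ge I$ and $a>0$. Lemma \ref{l2.1} gives
\[
a^mZ\ge(\cJ+P+aI)^mZ\ge\kappa\|Z\|_1\one.\qedhere
\]
\end{proof}

\begin{lem}\label{l3.2}
Let $U,V\in Y$ satisfy $U,V\gg0$ on $\boo$ and $\cF(U)\ge0\ge\cF(V)$. Then $U\le V$. In particular, there is at most one positive equilibrium.
\end{lem}

\begin{proof}
Lemma \ref{l3.1} with $W=0$ gives $\inf V>0$. So there is a largest $q\in(0,1]$ with $qU\le V$. Suppose that $q<1$. By {\bf(H3)},
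\[
\cF(qU)(x)>q\cF(U)(x)\ge0\ge\cF(V)(x)\qquad\text{for every }x\in\boo.
\]
This excludes $V=qU$ a.e., which would give $\cF(V)=\cF(qU)$ a.e. Lemma \ref{l3.1} now yields $\inf(V-qU)>0$, contrary to the maximality of $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

(1) By Lemma \ref{l2.3}, choose $\phi\in X^{++}$ with $\sB\phi\ge\frac\lm2\phi$. Since $\cF(\rho\phi)=\rho\sB\phi+o(\rho)$ uniformly on $\boo$, we have $\cF(\rho\phi)\ge0$ for small $\rho>0$. By {\bf(H3)}, $\cF(\gamma\ol U)\le0$ for all $\gamma\ge1$.

By {\bf(H1)}, there is a constant $a$ such that $u_t\ge\cJ u-au$ for $0\le t\le1$. Hence $u(\cdot,1;u_0)\ge e^{-a}\cJ^pu_0/p!\gg0$ by \eqref{2.1}. We can therefore choose $\rho$ and $\gamma$ so that
\[
\rho\phi\le u(\cdot,1;u_0)\le\gamma\ol U.
\]
The solution starting from $\rho\phi$ increases to a lower semicontinuous positive equilibrium. The solution starting from $\gamma\ol U$ decreases to an upper semicontinuous one. By Lemma \ref{l3.2}, both limits equal the unique positive equilibrium $U$, and $U\le\ol U$. Thus $U$ is continuous, and both limits are uniform by Dini's theorem. The function $u(\cdot,t+1;u_0)$ lies between these two solutions, so it also converges uniformly to $U$.

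(2) Let $\sigma=-\lm/2$, and choose $\phi\in X^{++}$ with $\sB\phi\le-\sigma\phi$. By \eqref{3.1}, $Ce^{-\sigma t}\phi$ is an upper solution for every $C>0$. It dominates $u(\cdot,t;u_0)$ when $C$ is large. The same comparison shows that every equilibrium vanishes.

(3) Suppose that $U$ is a positive equilibrium. Then $\inf U>0$ by Lemma \ref{l3.1}. Using \eqref{3.2} on the compact set $\boo\times[\inf U,\sup U]^n$, we find $\eta>0$ with $\sB U=\sB U-\cF(U)\ge\eta U$. By \eqref{2.5}, this contradicts $\lm=0$.

Now let $\cF(\ol U)\le0$, and choose $\gamma\ge1$ with $u_0\le\gamma\ol U$. The solution starting from $\gamma\ol U$ dominates $u(\cdot,t;u_0)$ and decreases to an equilibrium $U$. Since $U$ is not positive, Lemma \ref{l3.1} gives $U=0$ a.e. This proves convergence almost everywhere. It also gives $\cJ U\equiv0$, so $f(x,U(x))=d^*(x)U(x)$ for every $x$. Under \eqref{1.4} we conclude that $U\equiv0$, and the convergence is uniform by Dini's theorem.

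Conversely, suppose that $f(x_0,\xi)=d^*(x_0)\xi$ for some $x_0\in\boo$ and $\xi>0$. Let $\psi\in Y$ equal $\xi$ at $x_0$ and $0$ elsewhere. Then $\psi$ is an equilibrium. If $u_0(x_0)\ge\xi$, comparison gives $u(x_0,t;u_0)\ge\xi$ for all $t$, so the convergence is not uniform.

It remains to exclude such a pair $(x_0,\xi)$ when $D_uf$ is everywhere irreducible. In that case the cooperative irreducible matrix $\int_0^1D_uf(x_0,s\xi)\,\rd s-d^*(x_0)$ annihilates $\xi>0$, which forces $\xi\gg0$. Then $B(x_0)\xi\gg0$ by \eqref{3.2}. Thus $\sB\psi\ge\eta\psi$ for some $\eta>0$, again contradicting \eqref{2.5}. \qed

\subsection{Condition \eqref{1.4} cannot be omitted}\label{s3.3}

Take $\oo=(-1,1)$, $n=2$, $d_i=d_i^*=1$, $J_i(x,y)=\frac12e^{-|x-y|}$, and
\[
f_1=(1-3\sqrt{|x|})u_1-\big((u_1-1)^+\big)^2+\frac{u_2}{1+u_2},\qquad
f_2=\sqrt{|x|}\,u_1-u_2-u_2^2 .
\]
Conditions {\bf(H1)} and {\bf(H2)} hold with $\tilde x=1/2$. Each $f_i$ is the sum of a concave function of $u_1$ and a strictly concave function of $u_2$, both vanishing at zero. So $f$ is strongly subhomogeneous. The constant $\ol U=(3,2)$ satisfies $\cF(\ol U)\le f(x,\ol U)\ll0$. The linearization has the matrix
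\[
B(x)=\begin{pmatrix}-3\sqrt{|x|}&1\\ \sqrt{|x|}&-2\end{pmatrix}.
\]
For $\ep>0$ and $\psi=\big((\ep+\sqrt{|x|})^{-1},\,1\big)$, we have $(\cJ\psi)_1\le2$ and $(\cJ\psi)_2\le1$. Therefore
\[
(\sB\psi)_1\le3-3\sqrt{|x|}\,\psi_1=3\ep\psi_1,\qquad(\sB\psi)_2\le0,
\]
and \eqref{2.4} gives $\lm\le0$. Since $(\sB\phi)_1(0)\ge0$ for all $\phi\in X^{++}$, formula \eqref{1.3} gives $\lm\ge0$.

Thus $\lm=0$, and all hypotheses of \cite[Theorem B(3)]{WZ} are met. However,
\[
\partial_tu_1(0,t)\ge-\big((u_1(0,t)-1)^+\big)^2,
\]
so the solution with $u_0=(1,1)$ satisfies $u_1(0,t)\ge1$ for all $t$. The gap in the earlier argument is in \cite[Lemma 3.1]{WZ}: the identity $\cJ U\equiv0$ forces a nonnegative $U$ to vanish only almost everywhere.

\section{Discussions}\label{s4}

\subsection{General discussion}

Several of the devices used here are classical. Lemma \ref{l2.1} is a Doeblin minorization, and \eqref{2.4}--\eqref{2.5} are the usual test function bounds for positive operators. Summing an orbit against a slowly varying weight is the standard way to produce approximate eigenvectors in Ma\~n\'e's lemma (see \cite{CL}). The weight $\theta^{|k|}$ is familiar from tempering in Pesin theory (see the supplement to \cite{KH}). What makes \eqref{2.3} work here is Lemma \ref{l2.2}: because the smallest and largest values of $v_k$ grow at the same rate, the error is small relative to $\phi$ at every point. The monotone scheme in Section \ref{s3}, including the use of semicontinuity and Dini's theorem, follows \cite{WZ}.

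Our control matrices differ from those of \cite{WZ}. They are diagonal rather than scalar perturbations of $B$, and they are only piecewise continuous in the parameter $\ep$. Theorem \ref{thA} requires neither of the stronger properties. Our proof does not decide whether $\sB$ itself has a principal eigenvalue; for that question see \cite{Cov,BS,SWZ,WZ}.

\subsection{Partially degenerate case}

The proof of Theorem \ref{thA} uses irreducibility and the positivity of the $d_i$ only through the conclusion of Lemma \ref{l2.1}. Suppose instead that $d_1>0$, that $d_2,\dots,d_n\ge0$, and that the continuous cooperative matrix $B(x)$ is irreducible for every $x\in\boo$. Then all entries of $M(x)^{n-1}$ exceed some $\beta>0$ on $\boo$, and \eqref{2.1} holds for $i=1$. Hence, for $0\le u\in Y$,
\[
\cA^{p+2n-2}u\ge M^{n-1}\cJ^pM^{n-1}u\ge\alpha\beta^2\|u\|_1\one .
\]
The same proof therefore gives the partially degenerate version of Theorem \ref{thA} stated in \cite[Section 5.2]{WZ}.

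\end{document}
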